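\documentclass{svproc}
\usepackage{amsmath,amssymb,url}

\begin{document}
\mainmatter
\title{Identifying the Entire Chain from One Uncalibrated Image of a Discrete Breather}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{One Breather Image Determines the Chain}
\institute{}
\maketitle

\begin{abstract}
Convolutional networks trained on labelled grey-scale images can tell discrete breathers from phonons and usually select the correct on-site potential out of three. We prove that a single image contains much more. In a Klein--Gordon chain with an entire anharmonic potential, the image of any breather determines the potential among all analytic ones, the coupling constant and the unknown nonlinear grey scale, up to the units of length and time. The same holds for every non-stationary localized motion, observed for an arbitrarily short time. The statement fails for extended modes and for the continuum sine-Gordon breather. We deduce that a network with one $3\times3$ kernel, trained on one unlabelled image, recovers the chain to any prescribed accuracy once the image is sufficiently large, finely sampled and clean. It then classifies any finite list of inequivalent potentials without error.
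\end{abstract}

\parindent=0pt
\parskip=0.5em

\section{Introduction}

A discrete breather (DB) is an oscillation of a nonlinear lattice that repeats in time and decays in space \cite{ST,MA,FW}. Dogkas, Eleftheriou, Barmparis and Tsironis \cite{DEBT} applied Convolutional Neural Networks (CNNs) to 459 labelled space-time images of a chain. Their networks separated DBs from phonons with 95.7\% accuracy and chose among three on-site potentials with 93.5\% accuracy. They suggested that the precise dynamics of a system might eventually be inferred from such data.

The obstacle is that an image records grey levels and not displacements. If the response of the detector is unknown, a nonlinear detector might imitate a nonlinear force. Our question is therefore the following: does one image of a DB determine the chain when the potential, the coupling, the frame rate and the grey scale are all unknown? We prove that it does. The closest theorems we know concern a single degree of freedom observed on video \cite{W1,W2}. Their argument does not carry over to coupled oscillators, and we use instead the singularities of the motion in complex time.

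Section 2 contains the uniqueness theorem and examples that mark its limits. Section 3 turns it into guarantees for a CNN acting on a finite, noisy array of pixels, and also treats the three potentials of \cite{DEBT} on rings of any size. Section 4 compares the results with earlier work. No numerical experiments are reported.

\section{Images of breathers and phonons}

We study the chain
\begin{equation}\label{eq:chain}
\ddot x_n=k\Delta x_n-V'(x_n),\qquad \Delta x_n=x_{n+1}+x_{n-1}-2x_n,\qquad k>0 .
\end{equation}
A real potential $V$ is called \emph{anharmonic} if it extends to an entire function, $V'(0)=0$, and $V'$ is not linear. The sine-Gordon potential and those of Table \ref{tab:1} are examples.

\begin{table}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Potential} $V(x)$ & $V'(x)$\\
\hline
\textbf{Hard $\phi^4$} & $x^2/2+x^4/4$ & $x+x^3$\\
\textbf{Morse} & $(1-e^{-x})^2/2$ & $e^{-x}-e^{-2x}$\\
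\textbf{Double well} & $(x-1)^4/4-(x-1)^2/2$ & $(x-1)^3-(x-1)$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:1}The potentials classified in \cite{DEBT}. The Morse potential is written with the usual sign, which makes the origin stable.}
\end{table}

A \emph{localized motion} is a non-constant real solution $(x_n)_{n\in\mathbb Z}$ of (\ref{eq:chain}) on an open interval $J$, with $\sup_{t\in J}|x_n(t)|\to0$ as $|n|\to\infty$. Every DB is one. We assume no periodicity, stability, weak coupling or rate of decay. The \emph{image} of the motion is $g(x_n(t))$, where the \emph{grey scale} $g$ is injective.

Two elementary facts are used throughout. First, (\ref{eq:chain}) is a holomorphic differential equation in the Banach space $c_0$ of complex sequences tending to zero. A localized motion is therefore an analytic $c_0$-valued function of $t$. Second, two adjacent rows determine all the others, because
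\begin{equation}\label{eq:rec}
x_{n\mp1}=2x_n-x_{n\pm1}+k^{-1}\big(\ddot x_n+V'(x_n)\big).
\end{equation}
The letter $C$ denotes constants that may change from line to line.

\medskip\textbf{The uniqueness theorem}

\begin{theorem}\label{th:1}
Let $x$ be a localized motion with coupling $k$ and anharmonic potential $V$. Let $\tilde x$ be a localized motion with coupling $\tilde k$ and potential $\tilde V$, where $\tilde V$ is real analytic on an open interval containing $0$ and the values of $\tilde x$, and $\tilde V'(0)=0$. Suppose that, for some $\beta\neq0$ and injective $g,\tilde g$,
\[
g(x_n(t))=\tilde g(\tilde x_n(\beta t))\qquad(n\in\mathbb Z,\ t\in J).
\]
Assume one of the following:
\begin{itemize}
\item[(a)] $g$ and $\tilde g$ are analytic near $0$, with non-zero derivative there;
\item[(b)] in each of the two motions, some particle passes through $0$ with non-zero velocity during the observation.
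\end{itemize}
Then there is $\alpha\ne0$ such that
\[
\tilde x_n(\beta t)=\alpha x_n(t),\qquad \beta^2\tilde k=k,\qquad \beta^2\tilde V'(\alpha z)=\alpha V'(z).
\]
The last identity holds wherever its left side is defined. Moreover $\tilde g(\alpha z)=g(z)$ at every displacement $z$ attained by $x$.
\end{theorem}

The numbers $\alpha$ and $\beta$ are changes of the units of length and time, which no image can reveal. Under (b) the grey scales need not even be continuous.

The proof compares two facts. Anharmonicity forces the motion to have a singularity at some complex time. A second equation of motion, on the other hand, would let us eliminate a neighbour and close the equations of each tail, and this would remove every singularity.

\medskip\textbf{Singularities in complex time}

The following lemma is a lattice analogue of the classical non-existence of entire solutions to equations with a dominant nonlinear term \cite{Wi}.

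\begin{lemma}\label{le:1}
If $V$ is anharmonic, every entire solution $x:\mathbb C\to c_0$ of (\ref{eq:chain}) is constant.
\end{lemma}

\begin{proof}
There are $c>0$ and a path $\Gamma$ going to infinity on which $|V'(z)|\ge c|z|^2$. For polynomial $V$ a ray will do. Otherwise we use Iversen's theorem, that a non-constant entire function tends to infinity along some path \cite{Ne}, and apply it to $(V'(z)-V''(0)z)/z^2$.

Put $M(r)=1+\max_{|t|\le r}\|x(t)\|_\infty$, let $0<\lambda\le1$, and write $r_1=r+\lambda$. Cauchy's estimate for $\ddot x$ and (\ref{eq:chain}) give
\[
|V'(x_n(t))|\le(2+4k)\lambda^{-2}M(r+2\lambda)\qquad(|t|\le r_1).
\]
Set $\varrho=C_1\lambda^{-1}M(r+2\lambda)^{1/2}$, where $cC_1^2>2+4k$ and $C_1$ exceeds both $\|x(0)\|_\infty$ and the modulus of the initial point of $\Gamma$. Let $z_0$ be the last point of $\Gamma$ of modulus $\varrho$. On the disc $|t|<r_1$, each $x_n$ omits the part of $\Gamma$ from $z_0$ onwards. This part is closed, connected and unbounded, so $x_n$ maps the disc into a simply connected domain not containing $z_0$. The Schwarz lemma and Koebe's quarter theorem give
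\[
|\dot x_n(t)|\le\frac{4r_1}{r_1^2-|t|^2}\,|x_n(t)-z_0|,
\qquad\text{hence}\qquad
|x_n(t)-z_0|\le2\varrho\Big(\frac{r_1+|t|}{r_1-|t|}\Big)^2 .
\]
Consequently, with $C$ independent of $r$ and $\lambda$,
\[
M(r)\le C(1+r)^2\lambda^{-3}M(r+2\lambda)^{1/2}.
\]
Iterate this with $\lambda=2^{-j-2}$, $j=0,1,\dots$. All radii stay below $r+1$ and $M(r+1)$ is finite, so
\[
M(r)\le\prod_{j\ge0}\big(C(2+r)^22^{3j+6}\big)^{2^{-j}}\le C'(2+r)^4 .
\]
Thus every $x_n$ is a polynomial of degree at most four. Choose one of maximal degree $d$. By (\ref{eq:chain}), $V'(x_n(t))$ is a polynomial of degree at most $d$. If $d\ge1$, every large $z\in\mathbb C$ equals $x_n(t)$ for some $t$ with $|t|^d\le C|z|$. Then $|V'(z)|\le C|z|$ for large $z$, so $V'$ is linear, contrary to assumption. \qed
\end{proof}

\medskip\textbf{Absence of a second equation of motion}

We write $\Delta w(x_n)=w(x_{n+1})+w(x_{n-1})-2w(x_n)$.

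\begin{proposition}\label{pr:1}
Let $x$ be a localized motion with anharmonic potential. Suppose that $u,w,\Psi$ are holomorphic near $0$ and that
\begin{equation}\label{eq:law}
\frac{d^2}{dt^2}u(x_n)-\Delta w(x_n)+\Psi(x_n)=0\qquad(t\in J)
\end{equation}
for all large $|n|$. Then $w'(0)=ku'(0)$. If moreover $w=ku$, then $u$ is affine.
\end{proposition}

\begin{proof}
Shift time so that $0\in J$. Let $D=\{|t|<R\}$ be the disc of convergence of the $c_0$-valued Taylor series of $x$. By Lemma \ref{le:1}, $R<\infty$. Assuming that the proposition fails, we shall continue $x$ through every point of $\partial D$.

Equation (\ref{eq:law}) is linear in $(u,w,\Psi)$ and is satisfied by $(z,kz,V')$. After subtracting a multiple of this triple, and constants from $u$ and $w$, we have $u(0)=u'(0)=w(0)=0$. Two cases must be excluded:
\begin{itemize}
\item[(A)] $w'(0)\ne0$, in which case we put $p=1$;
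\item[(B)] $w=ku$ and $u(z)=cz^p+O(z^{p+1})$, with $c\ne0$ and $p\ge2$.
\end{itemize}
In both cases $w$ vanishes to order exactly $p$. Eliminating $\ddot x_n$ from (\ref{eq:law}) gives
\begin{equation}\label{eq:rel}
w(x_{n-1})+w(x_{n+1})-ku'(x_n)(x_{n-1}+x_{n+1})=u''(x_n)\dot x_n^2+\Phi(x_n),
\end{equation}
where $\Phi(z)=\Psi(z)+2w(z)-u'(z)(2kz+V'(z))$. Every term other than $\Phi(x_n)$ vanishes to order at least $p$ in the variables $(x_{n-1},x_n,\dot x_n,x_{n+1})$. We treat the right tail; the left tail is handled in the same way.

\emph{Step 1: $\Phi(z)=O(z^p)$.}
Letting $n\to\infty$ in (\ref{eq:rel}) gives $\Phi(0)=0$. Suppose that $\Phi$ vanishes to an order $p'$ with $1\le p'<p$. Fix $0<r<R$ and put
\[
b_n(s)=\sup\{|x_m(t)|:m\ge n,\ |t|\le s\},\qquad b_n=b_n(r).
\]
Then $b_n\to0$, and for large $n$ relation (\ref{eq:rel}) holds on $|t|\le r$ by analytic continuation. On this disc Taylor's formula and (\ref{eq:chain}) give
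\[
\sup|\dot x_n|\le C(\sup|x_n|+\sup|\ddot x_n|)\le Cb_{n-1}.
\]
Hence (\ref{eq:rel}) implies $b_n^{p'}\le Cb_{n-1}^p$. It follows that $b_n\le\exp(-c'(p/p')^n)$ for some $c'>0$ and all large $n$.

However, (\ref{eq:rec}) and Cauchy's estimate give $b_{n-1}(s-\lambda)\le C\lambda^{-2}b_n(s)$ for $0<\lambda<s\le r$. Choose $n_0$ with $x_{n_0}\not\equiv0$, and apply this inequality $j$ times with $\lambda=r/(2j)$. We obtain
\[
0<b_{n_0}(r/2)\le(Cj^2)^j\,b_{n_0+j}.
\]
The right side tends to zero, a contradiction.

\emph{Step 2: two sites control their neighbour.}
Take $\epsilon>0$ small, so that $u,w,\Phi$ are holomorphic on $|z|<2\epsilon$. Suppose that (\ref{eq:rel}) holds and that its four variables have modulus below $\epsilon$. Put $y=|x_{n-1}|$ and $s=|x_n|+|\dot x_n|+|x_{n+1}|$. In case (A), $u'(x_n)=O(s)$ gives $y\le Cs$. In case (B), Step 1 gives $y^p\le C(s^p+s^{p-1}y)$, so either $y\le s$ or $y^{p-1}\le2Cs^{p-1}$. In both cases there is $K$, independent of $n$, with
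\begin{equation}\label{eq:nb}
|x_{n-1}|\le K\big(|x_n|+|\dot x_n|+|x_{n+1}|\big).
\end{equation}

\emph{Step 3: the tail stays small up to $\partial D$.}
Let $\sigma_m(t)=\sup_{n\ge m}(|x_n(t)|+|\dot x_n(t)|)$, with $m$ large. Follow a radius of $D$ from the origin for as long as $\sigma_m<\epsilon$ and $|x_{m-1}|<\epsilon$. Along this segment (\ref{eq:rel}) persists at site $m$, and (\ref{eq:nb}) gives $|x_{m-1}|\le2K\sigma_m$. Hence $|\ddot x_n|\le C\sigma_m$ for all $n\ge m$, with $C$ independent of $m$. Gronwall's inequality, applied in both directions, yields
\begin{equation}\label{eq:gron}
e^{-CR}\sigma_m(0)\le\sigma_m(t)\le e^{CR}\sigma_m(0).
\end{equation}
For all $m$ from some $m_0$ onwards, $(1+2K)e^{CR}\sigma_m(0)<\epsilon$. The segment then cannot end inside $D$, so (\ref{eq:rel}) and (\ref{eq:gron}) hold throughout $D$ at these sites. Also $\sigma_m(0)>0$, since otherwise the tail would vanish identically and (\ref{eq:rec}) would give $x\equiv0$.

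The map $t\mapsto(x_n,\dot x_n)_{n\ge m_0}$ has a bounded derivative on $D$. It therefore extends continuously to the closed disc, with values in $c_0\times c_0$.

\emph{Step 4: non-degeneracy on $\partial D$.}
Fix $t_*\in\partial D$. We claim that, for some $n>m_0$,
\begin{equation}\label{eq:nd}
w'(x_{n-1}(t_*))\ne ku'(x_n(t_*)).
\end{equation}
In case (A) the difference tends to $w'(0)\neq0$ as $n\to\infty$. In case (B), failure of the claim means that $u'(x_n(t_*))$ is independent of $n\ge m_0$. It then equals its limit $u'(0)=0$. This zero of $u'$ is isolated, so $x_n(t_*)=0$ for all large $n$.

Put $v_n=\dot x_n(t_*)$, and let $s=t-t_*\to0$ with $t\in D$. Then $x_n=v_ns+o(s)$, and
\[
u''(x_n)\dot x_n^2=cp(p-1)v_n^ps^{p-2}+o(s^{p-2}).
\]
All other terms of (\ref{eq:rel}) are $O(s^p)$, so $v_n=0$ for large $n$. Thus $\sigma_m(t_*)=0$ for large $m$, which contradicts the lower bound in (\ref{eq:gron}).

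\emph{Step 5: continuation.}
By (\ref{eq:nd}) and the implicit function theorem, (\ref{eq:rel}) gives
\[
x_{n-1}=G(x_n,\dot x_n,x_{n+1})
\]
for $t\in D$ near $t_*$, with $G$ holomorphic near the limiting point. Insert this in the equation for $x_n$. The sites $n,n+1,\dots$ now satisfy a closed autonomous system in $c_0\times c_0$. Its vector field is holomorphic and bounded on a ball about their limiting state. Local solutions starting near that state exist on discs of a common radius. Hence these sites extend, as a $c_0$-valued holomorphic function, to a disc about $t_*$.

The same is true of a left tail. Since $V'$ is entire, (\ref{eq:rec}) extends the finitely many remaining sites. Thus $x$ continues through every point of $\partial D$, contrary to the definition of $R$. \qed
\end{proof}

\medskip\textbf{Proof of Theorem \ref{th:1}}

Replacing $\tilde x(t),\tilde k,\tilde V$ by $\tilde x(\beta t),\beta^2\tilde k,\beta^2\tilde V$, we may take $\beta=1$. We first find $h$, analytic near $0$, such that
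\begin{equation}\label{eq:h}
h(0)=0,\qquad h'(0)\ne0,\qquad \tilde x_n=h(x_n)\ \text{ for large }|n|.
\end{equation}
Under (a), letting $n\to\infty$ gives $g(0)=\tilde g(0)$, and we take $h=\tilde g^{-1}\circ g$.

Under (b), let $x_m$ cross zero with non-zero velocity, and put $h=\tilde x_m\circ x_m^{-1}$ near the crossing. Any sufficiently small value $x_n(t)$ equals some $x_m(s)$ with $s$ near the crossing time. The two points of the image then have the same grey level, so $\tilde x_n(t)=\tilde x_m(s)=h(x_n(t))$. Letting $n\to\infty$ gives $h(0)=0$. Exchanging the two motions produces an analytic inverse of $h$, so $h'(0)\neq0$.

By (\ref{eq:h}), equation (\ref{eq:law}) holds with $u=h$, $w=\tilde kh$ and $\Psi=\tilde V'\circ h$. Proposition \ref{pr:1} gives first $\tilde k=k$ and then $h(z)=\alpha z$. Comparing the two equations of motion, we find $\tilde V'(\alpha x_n)=\alpha V'(x_n)$ for large $|n|$. By (\ref{eq:rec}) no tail vanishes identically, so the non-zero values of these $x_n$ accumulate at $0$. Analyticity gives $\tilde V'(\alpha z)=\alpha V'(z)$ on the whole interval. Finally, (\ref{eq:rec}) propagates $\tilde x_n=\alpha x_n$ from the tail to every site, and the assertion about the grey scales follows. \qed

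Under (a), only rows with large $|n|$ were used. The core of the breather may therefore be overexposed or hidden.

\medskip\textbf{Phonons and the continuum}

Localization cannot be dropped. The nonlinear zone-boundary phonon of the hard $\phi^4$ chain is $x_n=(-1)^n\xi(t)$, with $\ddot\xi=-(1+4k)\xi-\xi^3$. For every $\tilde k>0$ it also solves the chain with coupling $\tilde k$ and potential $V(x)+2(k-\tilde k)x^2$. The ratio $V''(0)/k$, which does not depend on the units, is thus undetermined.

Discreteness cannot be dropped either. For each $b>0$, the rescaled sine-Gordon breather
\[
X_b(s,t)=4\arctan\frac{b\sin t}{\cosh s}\qquad\text{solves}\qquad X_{tt}=b^2X_{ss}-(1+b^2)\sin X .
\]
In the grey scale $g_b(X)=b^{-1}\tan(X/4)$ its image is $\sin t/\cosh s$, whatever the value of $b$. One image therefore corresponds to every value of the coupling, and to motions that are not proportional.

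\section{Network Training and Results}

\textbf{The network}

The input is an array $Y_{n,j}\in[0,1]$ with $|n|\le L$ and $0\le j\le P$. We choose the unit of time so that the image lasts one unit, and put $\tau=1/P$. We choose the unit of length so that the grey range $[0,1]$ represents an interval of length one.

The first layer applies two trainable functions $\phi,\psi$ to each pixel. The second applies a $3\times3$ kernel, with one trainable weight $\kappa$, to the first channel and adds the second:
\[
Z_{n,j}=\frac{\phi(Y_{n,j+1})-2\phi(Y_{n,j})+\phi(Y_{n,j-1})}{\tau^2}-\kappa\,\Delta\phi(Y_{n,j})+\psi(Y_{n,j}).
\]
Global max-pooling gives the loss of the parameter $\theta=(\phi,\psi,\kappa)$,
\[
\mathcal L(\theta)=\max_{|n|<L,\ 0<j<P}|Z_{n,j}| .
\]
No labels enter. The idea of learning a coordinate together with an equation by penalizing the residual is taken from earlier work \cite{CLKB,W1}.

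Fix $B,\mu>0$, $\rho>1$ and $0<k_-<k_+$. The parameter set $\Theta$ consists of the triples in which $\phi$ and $\psi$ are real Chebyshev series on $[0,1]$, with $i$-th coefficient bounded in modulus by $B\rho^{-i}$, and
\[
\phi(0)=0,\qquad\phi(1)=1,\qquad\phi'\ge\mu\ \text{ on }[0,1],\qquad k_-\le\kappa\le k_+ .
\]
We use the norm $\|\theta\|=\sup_{\mathcal E}|\phi|+\sup_{\mathcal E}|\psi|+|\kappa|$, where $\mathcal E$ is a closed Bernstein ellipse about $[0,1]$ with parameter between $1$ and $\rho$. The set $\Theta$ is compact in this norm, which controls every derivative on $[0,1]$.

\medskip\textbf{The samples}

Fix a set $\mathcal V$ of anharmonic potentials that is compact under locally uniform convergence on $\mathbb C$. Fix also $a>0$ and an envelope $E_n$ tending to zero as $|n|\to\infty$. A sample is \emph{admissible} if the following hold.
\begin{enumerate}
\item Its potential lies in $\mathcal V$. For some $\gamma\in[0,1]$, its true parameter
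\[
\theta_*=(\phi_*,\psi_*,k)=(g^{-1}+\gamma,\ V'\circ g^{-1},\ k)
\]
lies in $\Theta$.
\item The rows $x_n$, $|n|\le L+1$, map $[0,1]$ into $g^{-1}([0,1])$ and satisfy (\ref{eq:chain}) for $|n|\le L$. Also $|x_n|\le E_n$ and $\max x_0-\min x_0\ge a$.
\item The pixels satisfy $|Y_{n,j}-g(x_n(j\tau))|\le\eta$.
\end{enumerate}
Nothing is assumed outside these rows, so finite chains with any boundary conditions are included. The pixel errors may be adversarial. We measure the resolution by
\[
\delta=\tau^2+\eta/\tau^2 .
\]

\medskip\textbf{Recovery of the chain}

\begin{theorem}\label{th:2}
The following statements hold uniformly over admissible samples.
\begin{itemize}
\item[(i)] $\mathcal L(\theta)\le C(\delta+\|\theta-\theta_*\|)$ for all $\theta\in\Theta$.
\item[(ii)] For every $\varepsilon>0$ there are $L_0$ and $\delta_0>0$ such that, if $L\ge L_0$ and $\delta\le\delta_0$, every $\theta\in\Theta$ with $\mathcal L(\theta)\le\delta_0$ satisfies $\|\theta-\theta_*\|\le\varepsilon$.
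\item[(iii)] Let $\Theta'\subset\Theta$ be a compact subset of a finite-dimensional embedded $C^1$ manifold. There are $L_1$, $\delta_1>0$ and $C$ such that, if $L\ge L_1$, $\delta\le\delta_1$ and $\theta,\theta_*\in\Theta'$, then
\[
\|\theta-\theta_*\|\le C\big(\mathcal L(\theta)+\delta\big).
\]
\end{itemize}
Thus minimizers of the loss converge uniformly to the true parameter as $L\to\infty$ and $\delta\to0$. In the setting of (iii) their error is $O(\tau^2+\eta/\tau^2)$, with a fixed number of rows.
\end{theorem}

Part (iii) applies, for example, when $V$ and $g^{-1}$ are polynomials of bounded degree.

\begin{proof}
Put $y_n=g(x_n)$ and
\[
\mathcal R_n(\theta,t)=\frac{d^2}{dt^2}\phi(y_n)-\kappa\Delta\phi(y_n)+\psi(y_n).
\]
We have $|x_n|\le1$. By (\ref{eq:chain}) and the compactness of $\mathcal V$, the first two time derivatives of $x_n$ are uniformly bounded for $|n|\le L$, and the first four for $|n|<L$. Since $\phi_*'\ge\mu$, the same holds for $y_n$. Taylor's formula gives
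\begin{equation}\label{eq:cons}
|Z_{n,j}-\mathcal R_n(\theta,j\tau)|\le C\delta .
\end{equation}
As $\mathcal R_n(\theta_*,\cdot)=0$, we also have
\begin{equation}\label{eq:diff}
\mathcal R_n(\theta,t)=\Big(\frac{d^2}{dt^2}-\kappa\Delta\Big)(\phi-\phi_*)(y_n)-(\kappa-k)\Delta x_n+(\psi-\psi_*)(y_n).
\end{equation}
Hence $\mathcal R_n$ and its time derivative are bounded by $C\|\theta-\theta_*\|$. This proves (i).

If (ii) fails, there are samples and parameters with $L\to\infty$, $\delta\to0$, $\mathcal L(\theta)\to0$ and $\|\theta-\theta_*\|>\varepsilon$. By compactness and the Arzel\`a--Ascoli theorem, we may assume that $V,\gamma,\theta,\theta_*$ converge and that each row converges in $C^2[0,1]$. The bounds involving $E_n$ and $a$ make the limit a localized motion, and its potential is anharmonic. By (\ref{eq:cons}) and the bound on the time derivative, the limit satisfies $\mathcal R_n(\theta,t)=0$ for all $n$ and $t$.

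This is (\ref{eq:law}) with $u=\phi\circ g$, $w=\kappa u$ and $\Psi=\psi\circ g$. Since $u'(0)\ne0$, Proposition \ref{pr:1} gives $\kappa=k$ and shows that $u$ is affine. By analyticity $\phi$ is an affine function of $\phi_*$, and the values at $0$ and $1$ force $\phi=\phi_*$. Now (\ref{eq:diff}) gives $\psi=\psi_*$ on the interval traversed by $y_0$, hence on $\mathcal E$. So $\theta=\theta_*$, a contradiction.

If (iii) fails, there is a sequence with $L\to\infty$, $d=\|\theta-\theta_*\|>0$ and $(\mathcal L(\theta)+\delta)/d\to0$. Since $d$ is bounded, (ii) shows that $d\to0$. Pass to limits as before. On a finite-dimensional $C^1$ manifold, a subsequence of $(\theta-\theta_*)/d$ converges to a tangent vector $(\phi_1,\psi_1,\kappa_1)$ of norm one.

Divide (\ref{eq:diff}) by $d$. The result is uniformly Lipschitz in $t$, and it tends to zero at the sampling times by (\ref{eq:cons}). In the limit we obtain (\ref{eq:law}) with
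\[
u=\phi_1\circ g,\qquad w(z)=ku(z)+\kappa_1z,\qquad\Psi=\psi_1\circ g .
\]
Proposition \ref{pr:1} gives $\kappa_1=0$, and then shows that $u$ is affine. Since $\phi_1(0)=\phi_1(1)=0$, we get $\phi_1=0$, and then $\psi_1=0$. This contradicts the normalization. \qed
\end{proof}

Training is not obstructed by local minima. For fixed $\kappa$, the loss is convex in the Chebyshev coefficients and the constraints are linear. The loss is also $2$-Lipschitz in $\kappa$, because $0\le\phi\le1$. Solving these convex problems on a grid in $\kappa$ of mesh $\delta$ therefore reaches a loss $O(\delta)$. If $\theta_*$ satisfies the inequalities defining $\Theta$ strictly, then $O(\log(1/\delta))$ coefficients suffice. To see this, truncate its series, restore the two endpoint values by an affine correction, and apply (i).

\medskip\textbf{Classification without error}

\begin{corollary}
Let $V_1,\dots,V_r$ be anharmonic, and suppose that no two satisfy $V_i'(z)=AV_j'(\alpha z+b)$ with real $A,\alpha,b$. Let the potential of a sample with label $j$ be $AV_j(\alpha x)$, where the unknown unit factors $A$ and $|\alpha|$ lie in a compact subset of $(0,\infty)$. For large $L$ and small $\delta$, any minimizer of the loss determines the correct label of every admissible sample.
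\end{corollary}

\begin{proof}
The parameters allowed by condition 1 for label $j$ form a compact subset of $\Theta$. These subsets are disjoint, because $\psi_*\circ\phi_*^{-1}(z)=V'(z-\gamma)$. They are therefore a positive distance apart. By Theorem \ref{th:2}, the subset nearest to the minimizer is the correct one. \qed
\end{proof}

Table \ref{tab:1} satisfies the hypothesis. Its forces are a cubic with one real zero, a non-polynomial function, and a cubic with three real zeros.

Separating DBs from linear phonons is much simpler and needs five rows. Let $S_n=\max_jY_{n,j}-\min_jY_{n,j}$, and let $\Lambda$ bound $\phi'$ on $[0,1]$ for all parameters in $\Theta$. A standing or travelling phonon of wave number $q$ satisfies $x_m+x_{-m}=2\cos(mq)x_0$. Since $\max(|\cos mq|,|\cos2mq|)\ge1/2$, one of the rows $\pm m,\pm2m$ oscillates at least half as much as row $0$. Under any allowed grey scale, every phonon image therefore obeys
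\begin{equation}\label{eq:ph}
\max_{n=\pm m,\pm2m}S_n+2\eta\ \ge\ \frac{\mu}{2\Lambda}(S_0-2\eta).
\end{equation}
An admissible sample has $S_n\le2E_n/\mu+2\eta$ and $S_0\ge(a-C\tau)/\Lambda-2\eta$. It violates (\ref{eq:ph}) when $m$ is large, $L\ge2m$ and $\delta$ is small. This pooling test thus makes no error in either direction.

\medskip\textbf{Rings of any size}

For Table \ref{tab:1} and a linear grey scale of unknown gain and offset, neither localization nor a long chain is needed. The next result applies to a ring of 40 sites, the length used in \cite{DEBT}. It includes extended modes, provided they solve the nonlinear equations.

\begin{theorem}\label{th:3}
Let $x$ and $\tilde x$ be non-constant solutions on a ring of $N\ge3$ sites, for two different potentials of Table \ref{tab:1} and any couplings. Suppose that $\tilde x_n(\beta t)=\alpha x_n(t)+\gamma$ for all $n$ on a time interval, with $\alpha\beta\ne0$. Then the potentials are the hard $\phi^4$ and the double well, and the centre of mass of the double-well motion stays at the top of the barrier.
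\end{theorem}

\begin{proof}
Subtracting the equations of motion gives
\begin{equation}\label{eq:F}
F(x_n)=(k-\beta^2\tilde k)\Delta x_n,\qquad F(x)=V'(x)-\beta^2\alpha^{-1}\tilde V'(\alpha x+\gamma).
\end{equation}
By symmetry there are two cases.

Suppose that $V$ is the Morse potential. Then $\tilde V'$ is a polynomial, and (\ref{eq:F}) makes each $e^{x_n}$ algebraic over $\mathbb C(x_1,\dots,x_N)$. From the functions $x_n(t)-x_n(t_0)$ choose a basis $\xi_1,\dots,\xi_r$ of their span over $\mathbb Q$; here $r\ge1$. The field $\mathbb C(\xi_1,\dots,\xi_r,e^{\xi_1},\dots,e^{\xi_r})$ then has transcendence degree at most $r$ over $\mathbb C$. Ax's theorem \cite{Ax} states that this degree is at least $r+1$ for any $\mathbb Q$-linearly independent power series without constant term. This case is therefore impossible.

Suppose that $V$ is the double well and $\tilde V$ is hard. With $z=x-1$ and a suitable $z_0$,
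\[
F=z^3-z-\beta^2(z-z_0)-\alpha^2\beta^2(z-z_0)^3 .
\]
If $\deg F\ge2$, a coordinate of largest modulus shows that the solutions of (\ref{eq:F}) in $\mathbb C^N$ form a bounded set. A bounded complex algebraic set is finite, so $x$ would be constant. Hence $\alpha^2\beta^2=1$, $z_0=0$ and $F=-(1+\beta^2)z$. Summing (\ref{eq:F}) over the ring gives $\sum_n(x_n-1)=0$. \qed
\end{proof}

Now let the initial data, coupling, gain, offset and duration range over compact sets. Assume that these exclude constant images, and double-well data whose centre of mass is at the barrier. By Theorem \ref{th:3}, the three classes of images are disjoint compact sets, so they are a positive distance apart in the maximum norm. They are uniformly Lipschitz in time, so the gap survives fine sampling and small pixel errors. Comparison with a sufficiently fine finite set of templates then identifies the potential without error. The distances to the templates can be computed by ReLU and max-pooling layers.

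\section{Conclusions}

One image of a DB determines the chain that produced it, even when the grey scale is unknown. Compared with \cite{DEBT}, a choice among three potentials is replaced by the recovery of an arbitrary entire anharmonic potential together with the coupling. The labelled training set is no longer needed, and the error guarantees hold for every admissible sample.

Other learning methods detect localized modes very accurately in simulations \cite{BK,KB}, or infer lattice equations from calibrated trajectories \cite{SZCK,GKGZZ}. Boull\'e et al.\ \cite{BHOT} prove a zero--one law for identification from one experiment, with observed states and a finite dictionary of terms. Theorem \ref{th:1} instead has two unknown functions and allows no exceptional breathers.

Unknown observation maps are studied in \cite{LBB,W1,W2}. In the last two works, the learned coordinate of a scalar second-order equation is shown to be affine when each level is crossed with three different velocities. We share their starting point, the chain-rule term $u''\dot x^2$. In a lattice, however, the force from the neighbours changes from one crossing to the next. The sine-Gordon example crosses every small level with infinitely many velocities and is still ambiguous, so such a condition does not suffice for spatially coupled systems.

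The thresholds in Section 3 come from compactness and are not explicit. In particular, we do not claim a numerical accuracy on the $40\times822$ images of \cite{DEBT}. Explicit thresholds remain open, as do extensions of Theorem \ref{th:1} to non-entire potentials, anharmonic coupling and higher-dimensional lattices.

\end{document}
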